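# Stationary Equilibria of Zero-Sum Networked Markov Games: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when stationary equilibria can be computed efficiently in the zero-sum Markov games with networked separable interactions (zero-sum NMGs) of Park, Zhang, and Ozdaglar. Fix a connected network with at least three players, a discount factor $\gamma\in(0,1)$, and a bound $S$ on the number of states. Let $k$ be the number of players adjacent to all others. If the network is a star or $k(S-1)\le 1$, an $\epsilon$-approximate stationary Nash equilibrium can be computed in time polynomial in the input size and $\log(1/\epsilon)$. In every other case, even a stationary coarse correlated equilibrium is PPAD-hard to compute. Thus two states suffice for hardness, or three with a single controller. When the number of states is unbounded, two-action games are hard at accuracy $\Theta(\gamma/(1-\gamma))$, which is optimal up to an absolute constant for every $\gamma$. Finally, fictitious play can fail to converge on every network that admits hard instances.

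## 1 Introduction

Zero-sum polymatrix games are among the few multi-player games whose Nash equilibria (NE) are easy to find. One linear program suffices, and the marginals of any coarse correlated equilibrium (CCE) form an NE [2]. Park, Zhang, and Ozdaglar [1] carried this structure over to Markov games by introducing zero-sum NMGs. A related model was proposed independently in [3].

The main hardness theorem of [1] states that, at discount factor $1/2$ and some unspecified constant accuracy, computing a stationary CCE is PPAD-hard on every network other than a star. Its proof embeds the turn-based games of [4], so it needs two players who control the transitions. In a zero-sum NMG, however, only a player adjacent to all others can do so, and many networks have fewer than two such players. Moreover, this reduction and the later ones for general-sum games [6, 7] use a growing number of states, whereas one state gives a linear program. This leads to our first question: *For exactly which networks, discount factors, and numbers of states is a stationary equilibrium hard to compute?*

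On the learning side, [1] showed that fictitious play converges on stars. They left the other networks open, noting that PPAD-hardness does not rule out asymptotic convergence. Our second question is theirs: *Does fictitious play converge beyond stars?*

**Contributions.** First, we answer the first question completely (Theorem 1). The classification corrects the theorem of [1] on networks with no controller and proves it on networks with one. It also reduces the number of states to the minimum possible. To our knowledge, no hardness result for stationary CCE with a bounded number of states was known, even for general-sum games. Second, we locate the accuracy at which the problem becomes hard, up to an absolute constant and for every $\gamma$ (Theorem 2). This part builds on a gadget of Farina, Kontogiannis, Panageas, and Pollatos [7]. Third, we answer the second question negatively on every hard network (Theorem 3). Related work is discussed in Appendix A, and full proofs are in Appendices B–D.

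**Notation.** We write $(c)_+=\max\{c,0\}$ and $\mathbf 1(\cdot)$ for an indicator. The map $\operatorname{clip}$ projects each coordinate onto $[0,1]$. A mixed action used as an argument denotes an expectation.

## 2 Preliminaries

### 2.1 Markov games

A Markov game has players $1,\dots,n$, a finite state set $\mathcal S$, finite action sets, rewards $r_i(s,\mathbf a)$, transitions $\mathbb P(\cdot\mid s,\mathbf a)$, and a discount factor $\gamma\in(0,1)$. All data are rational. The rewards of each player lie in an interval of length one.

**Policy and value function.** A stationary policy $\pi$ assigns to each state a possibly correlated distribution over joint actions. Let $V_i^\pi(s)=\mathbb E_\pi[\sum_{t\ge0}\gamma^tr_i(s_t,\mathbf a_t)\mid s_0=s]$. Let $V_i^\dagger(s)$ be the optimal value of player $i$ against the marginal $\pi_{-i}$, which can be computed by linear programming. Put $\mathrm{Gap}_i^\pi=V_i^\dagger-V_i^\pi$.

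**Approximate equilibrium.** The policy $\pi$ is an $\epsilon$-approximate *perfect* stationary CCE if $\mathrm{Gap}_i^\pi(s)\le\epsilon$ for all $i$ and $s$. It is a *non-perfect* one if this holds for each $i$ on average over a given initial distribution. A CCE that is a product policy is an NE.

### 2.2 Zero-sum Markov games with networked separable interactions

A *network* $\mathcal G$ is a connected graph on $n\ge3$ players. A *controller* is a player adjacent to all others, and $k$ denotes the number of controllers. By [1, Proposition 1], the zero-sum NMGs on $\mathcal G$ are the games with the following two properties.

1. The rewards satisfy $r_i(s,\mathbf a)=\sum_{j\text{ adjacent to }i}r_{i,j}(s,a_i,a_j)$ and $\sum_ir_i=0$.
2. The transitions satisfy $\mathbb P(\cdot\mid s,\mathbf a)=\sum_{j\text{ controller}}\mathbb F_j(\cdot\mid s,a_j)$ with $\mathbb F_j\ge0$. If $k=0$, they do not depend on $\mathbf a$.

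We use the following form of the equilibrium collapse of [1, 3].

**Lemma 1.** *Let $\bar\pi$ be the product of the per-state marginals of $\pi$. Then $V_i^\dagger$ is the same for $\pi$ and $\bar\pi$, and*
$$\sum_i\mathrm{Gap}_i^\pi(s)=\sum_i\mathrm{Gap}_i^{\bar\pi}(s)=\sum_iV_i^\dagger(s).$$
*Moreover, with $Q_i=r_i+\gamma\mathbb PV_i^\dagger$,*
$$V_i^\dagger(s)=\max_{a_i}Q_i(s,a_i,\bar\pi_{-i}(s)),\qquad 0\le V_i^\dagger(s)-Q_i(s,\bar\pi(s))\le\mathrm{Gap}_i^{\bar\pi}(s).$$

*Proof.* By properties 1 and 2, the decision problem of a deviating player depends only on the individual marginals of the others. The values of any policy sum to zero. The last display follows from the Bellman equation and $V_i^{\bar\pi}\le V_i^\dagger$. ∎

We call $V_i^\dagger(s)-Q_i(s,\bar\pi(s))$ the *local regret* of player $i$ at $s$.

## 3 A Dichotomy for Stationary CCE Computation

**Theorem 1.** *Fix a network $\mathcal G$ with $k$ controllers, a rational $\gamma\in(0,1)$, and $S\in\{1,2,\dots,\infty\}$. Consider zero-sum NMGs on $\mathcal G$ with at most $S$ states, with $\epsilon>0$ given in binary.*

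*(a) If $\mathcal G$ is a star or $k(S-1)\le1$ (where $0\cdot\infty=0$), an $\epsilon$-approximate perfect stationary NE can be computed in polynomial time. This remains true when $\gamma$ is part of the input.*

*(b) Otherwise, computing an $\epsilon$-approximate stationary CCE is PPAD-hard, even a non-perfect one for the uniform initial distribution.*

| Network | $S=1$ | $S=2$ | $S\ge3$ |
|---|---|---|---|
| star, or $k=0$ | polynomial | polynomial | polynomial |
| not a star, $k=1$ | polynomial | polynomial | PPAD-hard |
| $k\ge2$ | polynomial | PPAD-hard | PPAD-hard |

*Proof sketch.* The future affects incentives only through the $k(S-1)$ differences between a controller's values at different states. Once these are fixed, each state is a zero-sum polymatrix game. An equilibrium is therefore a fixed point in dimension $k(S-1)$, and in dimension one it can be found by bisection.

In dimension two, we let a stage game with very small payoffs evaluate an arbitrary piecewise-linear circuit on the value differences. A player holding an output of the circuit passes a large payment from one neighbor to another. This does not affect her incentives, but it sets a controller's value to the output. On a star, such a payment can only pass between leaves, which do not control the transitions. See Appendix B. ∎

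**Remark 1 (Relation to [1, Theorem 1]).** That theorem asserts hardness whenever the network contains a triangle or a path with three edges. Theorem 1(a) solves every network with $k=0$, such as that path itself. The game built in [1] for the path has its rewards on the path, but its two controlling players are not adjacent to everyone, so it is not an NMG on that graph. The reduction of [1] applies when $k\ge2$.

**Remark 2 (Two players).** In our three-state instances, only two players have more than one action. Deleting the others shows that stationary CCE is PPAD-hard in two-player general-sum games with a single controller and three states.

With a bounded number of states, hardness requires high accuracy.

**Proposition 1.** *For fixed $\mathcal G$, $\gamma$, and finite $S$, an $\epsilon$-approximate perfect stationary NE can be computed in time polynomial in the input size and $1/\epsilon$.*

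## 4 Hardness at Constant Accuracy

We now allow any number of states and ask how large $\epsilon$ can be.

**Theorem 2.** *Fix a network that has a controller and is not a star, and a rational $\gamma\in(0,1)$. Let*
$$\epsilon_\gamma=\frac{\min\{\gamma,1/4\}}{200(1-\gamma)}.$$

*(a) Computing an $\epsilon_\gamma$-approximate perfect stationary CCE is PPAD-hard, even if one player controls the transitions and every player has at most two actions.*

*(b) Under the PCP-for-PPAD conjecture, the same holds for $c\,\epsilon_\gamma$-approximate non-perfect stationary CCE, where $c>0$ is an absolute constant.*

*(c) On every network, a $\gamma/(1-\gamma)$-approximate perfect stationary NE can be computed in polynomial time.*

Since $\epsilon_\gamma\ge\frac1{800}\cdot\frac\gamma{1-\gamma}$, parts (a) and (c) match up to a factor of $800$ for all $\gamma$. The algorithm in (c) simply ignores the future. The proof, in Appendix C, reduces from Pure-Circuit [11].

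**Remark 3.** A proof of the PCP-for-PPAD conjecture [13] has been announced in [14], and it would make (b) unconditional. We have not checked that proof, and no other result here depends on the conjecture.

**Remark 4.** Theorem 2(a) conflicts with the efficient algorithm claimed in [8] for single-controller zero-sum polymatrix Markov games. Appendix A gives a counterexample to the proposition on which that claim rests.

## 5 Fictitious-Play Property

The players hold policy beliefs $\hat\pi_j(s)$ and value beliefs $\hat Q_i(s,\mathbf a)$. Let $\hat V_i(s)=\max_{a_i}\hat Q_i(s,a_i,\hat\pi_{-i}(s))$. On the $m$-th visit to $s$, each player plays an action $a_i$ attaining this maximum. The beliefs at $s$ are then updated simultaneously:
$$\hat\pi_j(s)\leftarrow(1-\alpha^m)\hat\pi_j(s)+\alpha^me_{a_j},$$
$$\hat Q_i(s,\cdot)\leftarrow(1-\beta^m)\hat Q_i(s,\cdot)+\beta^m\big(r_i+\gamma\mathbb P\hat V_i\big)(s,\cdot).$$
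Here $e_{a_j}$ is the point mass at $a_j$. On a star, this is Algorithm 1 of [1] with the edge terms summed. As there, step sizes in $(0,1]$ are *admissible* if both sequences tend to zero, both sums diverge, and $\beta^m/\alpha^m\to0$.

**Theorem 3.** *On every network that has a controller and is not a star, there exist a six-state zero-sum NMG with $\gamma=10^{-4}$, an initialization with uniform policy beliefs, and $\epsilon_0>0$ with the following property. For all admissible step sizes with $\beta^m\le10^{-5}\alpha^m$, and every tie-breaking rule, each state is visited infinitely often, yet from some time on $\hat\pi$ is never an $\epsilon_0$-approximate perfect stationary NE.*

Every admissible pair of sequences meets the extra inequality after finitely many terms are deleted. The proof, in Appendix D, arranges three inverters in a ring and shows that the value beliefs oscillate forever.

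**Remark 5 (The remaining networks).** Convergence on stars is [1, Theorem 2]. If $k=0$, the dynamics started at $\hat Q_i=r_i$ are ordinary fictitious play in each stage game, whose limit points are equilibria [17], [1, Appendix D]. Thus Theorem 3 covers exactly the networks that are hard for $S=\infty$.

## 6 Concluding Remarks

We classified stationary equilibrium computation in zero-sum NMGs for every network, discount factor, and number of states. We also showed that fictitious play can fail on all the hard networks.

Two questions remain. Theorem 2 determines the accuracy threshold only up to a constant factor, and we do not know the exact constant. Theorem 3 uses one small discount factor and six states, and it would be interesting to know how few states are needed for fictitious play to fail.

# Supplementary Materials

## A Related Work

**Complexity of stationary equilibria.** Hardness of stationary CCE was first shown for turn-based games [4, 5]. Hansen and Nie [6] made the constant explicit: at $\gamma=1/2$, with values multiplied by $1-\gamma$, every accuracy below $(3-2\sqrt2)/288\approx1/1679$ is hard. On that scale, Theorem 2 gives $1/800$ for all $\gamma\ge1/4$, in a different class of games.

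**Low-dimensional fixed points.** Theorem 1 parallels the theory of low-rank bimatrix games, where rank one is solved by bisection [10] and rank three is PPAD-hard [9]. We use Mehta's theorem on two-dimensional fixed points. We also use her idea of evaluating a circuit by a linear program with rapidly decreasing weights.

**Fictitious play.** The two-timescale dynamics converge in single-controller games that are two-player zero-sum or have identical interests [18]. The odd negative cycle in Theorem 3 is a classical source of instability, as in Jordan's three-player game [19].

**Comparison with [7].** That paper proves hardness for two-player general-sum games with one controller, at $\gamma=1/16$ and with unboundedly many states. The copy states of Appendix C use its threshold transitions and the reward table of its non-perfect construction. We observe that rescaling the second player's reward makes this gadget a zero-sum NMG. A duality-gap analysis then gives the optimal order of accuracy for every $\gamma$.

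**Comparison with [8].** Proposition 4.3 of [8] asserts the following for zero-sum polymatrix Markov games. For any sequence of product policies, there are fixed deviations whose gains, summed over players and time, are nonnegative.

Here is a counterexample. At $s_0$, rewards are zero and player 1 moves to one of two absorbing states, $L$ or $R$. There player 2 chooses $b\in\{0,1\}$, and the rewards of players 1, 2, 3 are $(b,0,-b)$. Player 3 has one action. This game is pairwise zero-sum on the path $1$–$2$–$3$.

In the first policy, player 1 goes to $L$ and $b=1$ only at $L$. In the second, she goes to $R$ and $b=1$ only at $R$. Starting from $s_0$, every fixed deviation of player 1 has total gain $-\gamma/(1-\gamma)$ over the two policies, and all other gains are zero. So the assertion fails for every full-support initial distribution. This does not affect the theorems of [8] that take the property as an assumption.

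## B Omitted Details in Section 3

### B.1 Proof of Theorem 1(a)

An exact NE of a zero-sum polymatrix game can be found by linear programming [2].

**Case 1: $k=0$ or $S=1$.** The transitions do not depend on the actions, so it suffices to play an NE of the stage game at each state.

**Case 2: a star with center 1.** We use the classical program for single-controller games [15]. Varying $a_j$ alone in $\sum_ir_i=0$ shows that $r_{1,j}+r_{j,1}$ does not depend on $a_j$. Hence leaf $j$ best responds by minimizing $r_{1,j}$ at each state.

Minimize $\sum_sW(s)$ over $W$ and mixed actions $y_j(s)$, subject to
$$W(s)\ge\sum_{j\ne1}r_{1,j}(s,a,y_j(s))+\gamma\sum_{s'}\mathbb P(s'\mid s,a)W(s')\qquad\text{for all }s,a.$$
Let $d(s,a)\ge0$ be optimal dual multipliers. Dual feasibility gives $\sum_ad(s,a)\ge1$, so we can define a mixed action $x(s)\propto d(s,\cdot)$. By complementary slackness, $W$ solves player 1's Bellman equation and $x$ is greedy for it. Also, $y$ minimizes the Lagrangian, so each $y_j(s)$ minimizes $r_{1,j}(s,x(s),\cdot)$. Thus $(x,y)$ is an exact perfect NE.

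**Case 3: $k=1$ and two states.** Let player 1 be the controller and $\mathcal S=\{0,1\}$. Put $R=1/(1-\gamma)$ and $\eta=\epsilon/(5R)$.

For $q\in\mathbb R$, let $\Gamma_s(q)$ be the stage game at $s$ in which player 1 also receives $\gamma q\,\mathbb P(1\mid s,a_1)$. Charging this amount to a neighbor changes no incentives and makes the game zero-sum polymatrix, so we can compute an exact NE.

For a product policy $x$, let $b_s(x,q)$ be player 1's best-response payoff in $\Gamma_s(q)$. Let $e_s(x,q)$ be the sum of all players' regrets there, and put $h=b_1-b_0-q$. The function $e_s$ is the sum of the best-response payoffs minus $\gamma q\,\mathbb P(1\mid s,x_1(s))$. By separability, it is convex in the vector of all players' mixed actions. As functions of $q$, $e_s$ is 1-Lipschitz and $h$ is 2-Lipschitz.

Since $|b_1-b_0|\le1+\gamma|q|$, we have $h(x,-R)\ge0\ge h(x,R)$ for every $x$. Bisection therefore finds $q\le q'\le q+\eta$, and exact stage equilibria $x^-$ for $q$ and $x^+$ for $q'$, such that
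$$h(x^-,q)\ge0\ge h(x^+,q').$$
Then $h(x^+,q)\le2\eta$. By convexity, $e_s(\cdot,q)\le\eta$ on the segment from $x^-$ to $x^+$. Along this segment, parametrized by $[0,1]$, the function $h(\cdot,q)$ is $2n$-Lipschitz. So either $x^+$ or a point found by a second bisection is a policy $x$ with $|h(x,q)|\le2\eta$.

Put $W(0)=Rb_0(x,q)$ and $W(1)=W(0)+q$. Player 1's Bellman operator maps $W$ to $(W(0),W(1)+h)$, and $x$ is greedy up to $\eta$. Hence $V_1^\dagger\le W+2\eta R$ and $V_1^x\ge W-3\eta R$. Every other player has stage regret at most $\eta$ and does not affect the transitions, so her gap is at most $\eta R$. All gaps are thus at most $\epsilon$. ∎

### B.2 Proof of Theorem 1(b)

**The source problem.** Mehta [9] proved that the following is PPAD-hard. The input is a circuit built from rational constants, addition, multiplication by rational constants, and $\max$, which computes a map $F:[0,1]^2\to[0,1]^2$. The task is to find a fixed point of $F$.

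An approximate fixed point is enough. Given $p$, fix an argument attaining each $\max$ at $p$. On the polytope where these choices are valid, $F$ is affine. Minimizing $\|F(p')-p'\|_\infty$ over this polytope is a linear program of polynomial size. Its optimum is either zero or larger than some $\zeta=2^{-\mathrm{poly}}$ determined by the circuit size. So it suffices to find $p$ with $\|F(p)-p\|_\infty\le\zeta$.

**A normal form.** Using $\max\{u,v\}=u+(v-u)_+$, we write $p\mapsto F(\operatorname{clip}p)$ as a sequence of gates $z_t=(\ell_t)_+$ for $t=1,\dots,N$, as follows.

- For $j=1,2$, let $\ell_j=1-p_j$ and $\ell_{j+2}=1-z_j$, so that $z_{j+2}=\operatorname{clip}p_j$.
- Each later $\ell_t$ is an affine function of earlier gates.
- The last gates $o_1=N-1$ and $o_2=N$ compute $F_1$ and $F_2$ from $z_1,\dots,z_{N-2}$.

For $p\in[-1,\infty)^2$ we have $z_1,z_2\le2$, so all gates are bounded by a computable $B=2^{\mathrm{poly}}\ge2$. Put $\kappa=1/(8N)$ and $\sigma=\kappa/B$. Multiply all constant terms by $\sigma$ and write $q=\sigma p$. This multiplies each gate by $\sigma$. Now $\ell_j=\sigma-q_j$ for $j=1,2$, and whenever $q_1,q_2\ge-\sigma$,
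$$0\le z_t\le\kappa,\qquad z_{o_j}=\sigma F_j(\operatorname{clip}(q/\sigma)).\tag{1}$$

Let $L\ge3$ bound the sum of the absolute coefficients of each $\ell_t$, including its constant term. Define
$$\xi=\frac{\sigma\zeta}{2(2L)^N},\qquad\omega=\frac{\gamma(1-\gamma)\xi}{64L},\qquad\eta=\frac{\omega^N\xi^2}{8}.$$
These numbers have polynomial bit length. They satisfy $(2L)^N\xi\le\sigma\le\kappa$ and $2L\omega\le\xi/32$.

**Roles.** Each gate gets an *owner* and a *checker*. Each coordinate $j\in\{1,2\}$ gets a controller $i_j$ and a state $s_j$. At least one of the following cases applies.

- *Case A: $k\ge1$ and $S\ge3$.* Let player 1 be a controller. Since $\mathcal G$ is not a star, some edge $\{2,3\}$ avoids her. The states are $s_0,s_1,s_2$, and $i_1=i_2=1$. Every gate has owner 2 and checker 1.
- *Case B: $k\ge2$ and $S\ge2$.* Let players 1 and 2 be controllers and player 3 be any other player. The states are $s_0$ and $s_1=s_2$, and $i_j=j$. Gates $t\le N-2$ have owner 3 and checker 1, except that gate 2 has checker 2. Gate $o_1$ has owner 2 and checker 1. Gate $o_2$ has owner 1 and checker 2.

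In both cases, players 1, 2, 3 form a triangle. Gate $j\le2$ has checker $i_j$, and the owner of $o_j$ is not $i_j$. The checker of a gate owns neither that gate nor any gate that it reads.

**The game.** Every player has an idle action. For each gate $t$, its owner has an action $Z_t$ and its checker has an action $C_t$. We say that these actions have *level* $t$. The rewards consist of three kinds of payments.

1. If $C_t$ and $Z_{t'}$ are played, the owner of $t'$ pays the checker of $t$ the amount $\omega^t$ times the coefficient of $z_{t'}$ in $\ell_t-z_t$.
2. If $C_t$ is played, the owner of $t$ pays the checker $\omega^t$ times the constant term of $\ell_t$ (which is $\sigma$ for $t\le2$). If $Z_t$ is played, the owner pays the checker $\omega^t\kappa$.
3. At state $s_j$, if $Z_{o_j}$ is played, its owner pays $1/4$ to $i_j$ and receives $1/4$ from the third player of the triangle.

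Each payment runs along an edge and depends only on the actions of its endpoints. The first two kinds contribute at most $5L\omega$ in absolute value to any reward, so each player's rewards lie in an interval of length one.

The next state is uniform, with one modification. When $i_j$ plays $C_j$, for $j=1,2$, probability $4\omega^j/\gamma$ is moved from $s_j$ to $s_0$. Since $4\omega/\gamma\le1/4$, this is a sum of nonnegative terms, each depending on one controller's action. So the game is a zero-sum NMG on $\mathcal G$.

**Values.** Let $\pi$ be a non-perfect $\epsilon$-approximate CCE for the uniform distribution, with $\epsilon=\eta/(3n)$. There are at most three states, so by Lemma 1 every local regret of $\bar\pi$ is at most $\eta$. Let $x_t(s)$ and $y_t(s)$ be the probabilities of $Z_t$ and $C_t$ at $s$, and define
$$q_j=4\big(V_{i_j}^\dagger(s_j)-V_{i_j}^\dagger(s_0)\big).$$

The first two kinds of payments and the modification of the transitions change $Q_{i_j}$ by at most
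$$5L\omega+\frac{8\omega}{1-\gamma}\le\frac{8L\omega}{1-\gamma}.$$
Without them, $Q_{i_j}(s_0,\cdot)$ is a constant, and $Q_{i_j}(s_j,\cdot)$ is the same constant plus $\frac14\mathbf 1(Z_{o_j}\text{ is played})$. The action $Z_{o_j}$ belongs to another player, so Lemma 1 gives
$$|q_j-x_{o_j}(s_j)|\le\frac{64L\omega}{1-\gamma}\le\xi.\tag{2}$$
In particular, $-\sigma\le q_j\le2$. Let $z_t$ be the gate values on this input $q$. They satisfy (1).

**Lemma 2.** *At every state and for every $t$, we have $y_t\le2\kappa$ and $|x_t-z_t|\le(2L)^t\xi$.*

*Proof.* Let $u(\cdot)$ be the advantage of an action over the idle action, measured by its player's $Q_i$ against the others' mixed actions. The third kind of payment affects no advantage. Playing $C_j$, for $j\le2$, changes the discounted continuation value of $i_j$ by $-\omega^jq_j$. Therefore
$$u(C_t)=\omega^t(\ell_t(x)-x_t),\qquad|u(Z_t)-\omega^t(y_t-\kappa)|\le2L\omega^{t+1}\le\omega^t\xi/32.$$
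The error term comes from the checks of later gates by the two other players. In particular, every action of level $t$ has advantage at most $2L\omega^t$.

We use induction on $t$. By the induction hypothesis and (1), each action of level below $t$ has probability at most $2\kappa$. A player has at most one action per level, so these actions have total probability at most $1/4$ for each player. Also,
$$|\ell_t(x)-\ell_t(z)|\le L(2L)^{t-1}\xi\le\kappa,\tag{3}$$
which gives $\ell_t(x)\le2\kappa\le1/4$.

Since local regrets are at most $\eta$, the actions of a player that trail her best action by at least $\omega^t\xi/4$ have total probability at most $\xi/2$. This has two consequences for an action of level $t$.

- (F1) If its advantage is at most $-\omega^t\xi/4$, its probability is at most $\xi/2$.
- (F2) If its advantage is at least $\omega^t\xi/2$, its probability is at least $1/2$. Indeed, the idle action and the actions of level above $t$ have advantage at most $\omega^t\xi/32$, so their total probability is at most $\xi/2\le1/4$.

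We now rule out three possibilities.

1. Suppose $y_t>2\kappa$. Then $u(Z_t)\ge\omega^t\xi/2$, so $x_t\ge1/2$ by (F2). Hence $u(C_t)\le-\omega^t/4$, and (F1) gives $y_t\le\xi/2$, a contradiction.
2. Suppose $x_t<\ell_t(x)-\xi$. Then (F2) gives $y_t\ge1/2$, contradicting the first step.
3. Suppose $x_t>(\ell_t(x))_++\xi$. Then (F1) gives $y_t\le\xi/2\le\kappa/2$. Hence $u(Z_t)\le-\omega^t\xi/4$, and (F1) gives $x_t\le\xi/2$, a contradiction.

Since $x_t\ge0$, it follows that $|x_t-(\ell_t(x))_+|\le\xi$. Together with (3), this gives $|x_t-z_t|\le(2L)^t\xi$. ∎

Let $p=\operatorname{clip}(q/\sigma)$, which is computable from $\pi$. Combining (1), (2), and Lemma 2 at $s_j$ gives
$$|q_j-\sigma F_j(p)|\le\xi+(2L)^N\xi\le\sigma\zeta.$$
Clipping is 1-Lipschitz and fixes $F(p)$, so $\|p-F(p)\|_\infty\le\zeta$. This completes the proof of Theorem 1(b). ∎

### B.3 Proof of Proposition 1

Let $\eta=\epsilon(1-\gamma)/(2n)$. Enumerate all arrays $(W_i(s))$ with entries in $\eta\mathbb Z$, within $\eta$ of the range of possible values, and with $\sum_iW_i(s)\le n\eta$ for all $s$. There are polynomially many. For each one, look for a product policy $\pi$ such that
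$$(r_i+\gamma\mathbb PW_i)(s,a_i,\pi_{-i}(s))\le W_i(s)+\eta\qquad\text{for all }i,s,a_i.$$
By separability, this is a linear program. An exact stationary NE exists [16], and rounding its values up gives a feasible array. Any feasible $\pi$ has $V_i^\dagger\le W_i+\eta/(1-\gamma)$. By Lemma 1, its gaps are nonnegative and sum to at most $\epsilon$. ∎

## C Omitted Details in Section 4

**Part (c).** Play an NE of the stage game at each state. A deviation gains nothing in the first step and at most one in each later step, for a total of at most $\gamma/(1-\gamma)$.

**The source problem for (a) and (b).** In Pure-Circuit, each node is the output of exactly one gate and must be assigned a value in $\{0,1,\bot\}$. There are two types of gates.

- A NOR gate must output 1 if both inputs are 0, and 0 if some input is 1.
- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

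Satisfying all gates is PPAD-hard [11]. By [12, Theorem 2.2], the PCP-for-PPAD conjecture is equivalent to the hardness of satisfying a $1-\delta_0$ fraction of the gates, for some constant $\delta_0>0$. That statement uses NAND gates, which become NOR gates when 0 and 1 are exchanged.

**Changing the discount factor.** Let $\theta=\min\{\gamma,1/4\}$. We build a game with discount factor $\theta$ and then modify it. At each step, the modified game follows the original transition with probability $\frac{\theta(1-\gamma)}{\gamma(1-\theta)}\le1$ and otherwise stays in place.

For every stationary policy, $(1-\gamma)V$ in the modified $\gamma$-discounted game equals $(1-\theta)V$ in the original game, because both solve the same Bellman equation. The same therefore holds for the gaps. So we work in the original game and multiply all values and gaps by $1-\theta$.

**The game.** Let player 1 be a controller and $\{2,3\}$ an edge avoiding her. Players 1 and 2 choose $a,b\in\{0,1\}$, and all other players have one action. There are two absorbing states, where the rewards of players 1, 2, 3 are $(1,0,-1)$ and $(0,0,0)$.

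Every other state is a *gate state*. It has a threshold $\tau$, one or two input states, and a type: *copy*, with $\phi(b)=b$, or *inverter*, with $\phi(b)=1-b$. With $D=0.08\,\theta$ and $\delta=D/(1-\theta)$, its rewards are
$$r_1=(1-\delta)\phi(b)+\delta\mathbf 1(a\ne b),\qquad r_2=\delta\mathbf 1(a=b),\qquad r_3=-\delta-(1-\delta)\phi(b).\tag{4}$$
Action $a=1$ leads to a uniformly random input state. Action $a=0$ leads to the first absorbing state with probability $\tau$, and otherwise to the second. Setting $r_{1,2}=-r_{2,1}=r_1$ and $r_{3,2}=-r_{2,3}=r_3$ shows that this is a zero-sum NMG.

Each circuit node is a copy state, wired as follows.

- The two outputs of a PURIFY gate read its input, with thresholds $0.285$ and $0.445$.
- A NOR gate has an extra inverter with threshold $0.285$ that reads its two inputs. The gate's output reads this inverter with threshold $0.445$.

**Analysis.** Given $\pi$, let $U=(1-\theta)V_1^\dagger\in[0,1]$. Call a gate state *good* if the normalized gaps there sum to at most $\theta/100$.

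**Lemma 3.** *At a good state $s$, let $z$ be the average of $U$ over its inputs, and suppose $|z-\tau|\ge0.08$. Put $b^*=\mathbf 1(z>\tau)$ and $\bar z=\max\{z,\tau\}$. Then*
$$U(s)\le\tfrac18(1-\theta)+\theta\bar z\quad\text{if }\phi(b^*)=0,$$
$$U(s)\ge\tfrac78(1-\theta)+\theta(\bar z-0.06)\quad\text{if }\phi(b^*)=1.$$

*Proof.* Let $M(a,b)=D\mathbf 1(a\ne b)+\theta(az+(1-a)\tau)$. The normalized $Q_1$ equals $(1-\theta-D)\phi(b)+M(a,b)$. The normalized $Q_2$ equals $-M(a,b)$ plus a function of $a$. Let $x$ and $y$ be the two players' marginals at $s$. Adding their local regrets and using Lemma 1,
$$\max_aM(a,y)-\min_bM(x,b)\le\theta/100.$$

Let $t$ be the probability that $b\ne b^*$. Since $\theta|z-\tau|\ge D$, the action $a=b^*$ is weakly dominant in $M$. So $\max_aM(a,y)=\theta\bar z+Dt$ and $M(x,b^*)\le\theta\bar z$. Hence $Dt\le\theta/100$, that is, $t\le1/8$. Both bounds now follow from
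$$U(s)=(1-\theta-D)\,\mathbb E\phi(b)+Dt+\theta\bar z.\qquad∎$$

The bounds are affine in $\theta$, so it suffices to evaluate them at $\theta=0$ and $\theta=1/4$. At good states we obtain:

| State | Condition | Conclusion |
|---|---|---|
| copy, either threshold | $z\le\tau-0.08$ | $U\le0.205$ |
| copy, either threshold | $z\ge\tau+0.08$ | $U\ge0.73$ |
| inverter | $z\le0.205$ | $U\ge0.71$ |
| inverter | $z\ge0.365$ | $U\le0.35$ |

Decode a node as 0 if $U\le0.205$, as 1 if $U\ge0.73$, and as $\bot$ otherwise. We check that a gate is satisfied when both of its states are good.

- *PURIFY.* The first two rows copy an input in $\{0,1\}$ to both outputs. For any input, either $z\ge0.365$ and the first output is 1, or $z\le0.365$ and the second output is 0.
- *NOR.* If both inputs are 0, the inverter has $U\ge0.71$, so the output is 1. If some input is 1, then $z\ge0.73/2=0.365$. The inverter then has $U\le0.35$, so the output is 0.

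Only players 1 and 2 can have nonzero gaps. In an $\epsilon_\gamma$-approximate perfect CCE, their normalized gaps are each at most $\theta/200$. So every gate state is good, which proves (a).

For (b), take $c=\delta_0/2$ and the uniform distribution on gate states. By Lemma 1, the sum of the normalized gaps is nonnegative at every state. Its average is at most $\delta_0\theta/200$, so at most a $\delta_0/2$ fraction of the gate states are not good. Each gate has two states, so at most a $\delta_0$ fraction of the gates fail. ∎

## D Omitted Details in Section 5

**The game.** Choose players 1, 2, 3 as in Appendix C. Let $\gamma=10^{-4}$, $\delta=10^{-8}$, and $\lambda=10^{-3}$. The states are $u_j$ and $t_j$ for $j=1,2,3$, with indices taken modulo 3.

At $u_j$ the rewards are (4) with $\phi(b)=1-b$. Action $a=1$ leads to $u_{j+1}$, and $a=0$ leads to $t_j$. At $t_j$ the rewards are $(\frac12,0,-\frac12)$, and play moves to $u_{j+1}$.

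Start at $u_1$. Play then splits into rounds, and round $m$ contains the $m$-th visit to each $u_j$. Let $x_j$ and $y_j$ be the beliefs that $a=1$ and $b=1$ at $u_j$.

Initialize $\hat Q_i=r_i+\gamma w_i(s,a)$, a form that the updates preserve. Set $w_1(u_j,0)=\frac12$ for all $j$, set $w_1(u_2,1)=w_1(u_3,1)=1$, and set all other entries to zero. Then $w_1$ stays in $[0,1/(1-\gamma)]$. Define
$$d_j=2\big(w_1(u_j,1)-w_1(u_j,0)\big),$$
which starts at $(-1,1,1)$. Write $d_j^m$ for its value at the start of round $m$.

At $u_j$, player 1's advantage from $a=1$ is $\gamma d_j/2+\delta(1-2y_j)$. So she plays 1 if $d_j>\lambda/2$ and plays 0 if $d_j<-\lambda/2$. Player 2 plays 1 if $x_j>1/2$ and plays 0 if $x_j<1/2$.

**Step 1: the recursion.** We have $d_j^{m+1}=(1-\beta^m)d_j^m+\beta^mg_j^m$, where $g_j^m=2(\hat V_1(u_{j+1})-\hat V_1(t_j))$ at the time of the visit. By (4),
$$|g_j^m-(1-2y_{j+1})|\le2\Big(\delta+\frac\gamma{1-\gamma}\Big)<\frac\lambda2.\tag{5}$$
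Thus $|g_j^m|$ and $|d_j^m|$ are at most $1+\lambda$, and $d_j$ moves by at most $3\beta^m$ in round $m$.

**Step 2: policy beliefs follow the signs.** Let $m_0$ be the first round with $\sum_{m<m_0}\alpha^m\ge11$. For $m\ge m_0$, consider the shortest block of rounds just before $m$ whose $\alpha$-sum is at least 11. This sum is below 12, so $d_j$ moves by less than $36\cdot10^{-5}<\lambda/2$ during the block.

If $d_j^m\ge\lambda$, player 1 therefore plays 1 at $u_j$ throughout the block. After an initial part with $\alpha$-sum in $[1,2)$, we have $x_j\ge1-e^{-1}>1/2$, and from then on player 2 also plays 1. Hence $1-y_j\le e^{-9}<\lambda/4$ at both the start and the end of round $m$. The case $d_j^m\le-\lambda$ is symmetric. With (5), for $m\ge m_0$,
$$|d_{j+1}^m|\ge\lambda\quad\Longrightarrow\quad|g_j^m+\operatorname{sgn}d_{j+1}^m|\le\lambda.\tag{6}$$

**Step 3: the oscillation persists.** At round $m_0$, the vector $d$ is within $\lambda/2$ of $(-1,1,1)$, so it satisfies
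$$d_1\le-0.3,\qquad d_2\ge0.5,\qquad d_3\ge\lambda.\tag{7}$$
Start from any round $m\ge m_0$ at which (7) holds. While $d_2\ge\lambda$, (6) gives $g_1,g_2\le-(1-\lambda)$ and $g_3\ge1-\lambda$. So the first and third inequalities in (7) persist. Since $\sum\beta^m=\infty$, eventually $d_2<\lambda$.

Let $\Pi$ be the product of the factors $1-\beta^m$ over these rounds. Then $\lambda>d_2\ge0.5\Pi-(1+\lambda)(1-\Pi)$, which gives $\Pi<0.668$. Consequently,
$$d_3\ge(1-\lambda)(1-\Pi)>0.33,\qquad-d_1\ge0.3\Pi+(1-\lambda)(1-\Pi)>0.53.$$

Next, while $d_2>-\lambda$ and $d_3\ge\lambda$, the variable $d_2$ falls by at least $(1-2\lambda)\beta^m$ per round. So it reaches $d_2\le-\lambda$ within a $\beta$-sum below $3\lambda$. Meanwhile $d_1$ and $d_3$ move by less than $0.009$.

At that round, $(-d_3,-d_1,-d_2)$ satisfies (7). The recursion and (6) are invariant under this relabeling, so the argument repeats forever. It follows that some $|d_j|$ is at least $0.3$ in every round $m\ge m_0$. Each $d_j$ is also at most $-\lambda$ infinitely often, so every $t_j$ is visited infinitely often.

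**Step 4: the beliefs stay away from equilibrium.** By Steps 2 and 3, from round $m_0$ on the belief $\hat\pi$ lies in the compact set $K$ of product policies for which some $y_j$ belongs to $[0,\frac14]\cup[\frac34,1]$.

The set $K$ contains no exact perfect NE. Indeed, the estimate (5) also holds for equilibrium values. If $y_{j+1}\le\frac14$, it forces $x_j=1$ and hence $y_j=1$. If $y_{j+1}\ge\frac34$, it forces $y_j=0$. Applying these implications three times around the ring gives a contradiction.

The largest gap is continuous in the policy and positive on $K$. It therefore exceeds some $\epsilon_0>0$ on all of $K$, which proves Theorem 3. ∎
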